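\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}

\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bF{{\mathbb F}}
\def\bG{{\mathbb G}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\oE{\overline{E}}
\def\oQ{\overline{\mathbb Q}}
\def\fp{{\mathfrak p}}
\def\ra{\rightarrow}
\def\Spec{\operatorname{Spec}}
\def\Aut{\operatorname{Aut}}
\def\Frac{\operatorname{Frac}}
\def\hgt{\operatorname{ht}}

\begin{document}

\title{Flat connections on the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

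\begin{abstract}
Buium attached a curvature to families of lifts of Frobenius, indexed by the primes, that can be algebraized by correspondences. We show, in every dimension, that a family with vanishing curvature is given in suitable algebraic coordinates by $t\mapsto c_pt^p$ for almost all $p$. If the correspondences are irreducible, or have bounded left degree, one can take $c_p=1$, and there is a converse. This is an arithmetic counterpart of the theorem that a connection is flat if and only if it is locally trivial. For such families we prove the same result for the curvature defined by analytic continuation between primes.
\end{abstract}

\maketitle

\section{Introduction}

This paper belongs to the differential geometry of $\Spec\bZ$ proposed in \cite{curv1,curv2} and developed in \cite{found}, although its proofs do not depend on those works. In that theory the primes are the directions, a connection is a family of lifts of Frobenius, and curvature measures their failure to commute. The theorems of \cite{curv1,curv2} say that certain connections attached to classical groups are, or are not, flat. They leave aside the question of what flatness means. In classical geometry the answer is the theorem of Frobenius: curvature is the only obstruction to trivializing a connection locally. Our purpose is to prove the arithmetic version of this theorem.

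We first recall the definitions of \cite{curv2}, which are given there for $GL_n$ over a ring of cyclotomic integers. Let $X=\Spec B$, where $B$ is an integral domain, smooth over $\bZ$ of relative dimension $d\geq 1$, with fraction field $E$. ``Almost all'' will mean ``all but finitely many.'' Fix a set $\cV$ that contains almost all primes, none of them invertible in $B$. An {\it adelic connection} $\delta$ on $X$ amounts to a lift of Frobenius $\phi_p$ on the $p$-adic completion $B^{\widehat p}$ for each $p\in\cV$. It extends uniquely to any scheme \'etale over $X$.

A {\it correspondence structure} for $\delta$ is given, for each $p$, by an affine scheme $Y_p$ and morphisms $\pi_p,\varphi_p:Y_p\ra X$ such that $\pi_p$ is \'etale, $\pi_p^{\widehat p}$ is an isomorphism, and $\varphi_p^{\widehat p}=\phi_p\circ\pi_p^{\widehat p}$. Only the generic fiber $\Gamma_p=(\Spec F_p,\pi_p,\varphi_p)$ is retained. Here $F_p$ is a finite product of fields, finite over $E$ through both maps. One calls $\Gamma_p$ {\it irreducible} if $F_p$ is a field, and the degree of $\pi_p$ is its {\it left degree}. With $\Gamma_p^*=\operatorname{tr}_{\pi_p}\circ\,\varphi_p:E\ra E$, the {\it curvature} is the family
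$$\varphi^*_{pp'}=\frac{1}{pp'}\left(\Gamma^*_{p'}\Gamma^*_p-\Gamma^*_p\Gamma^*_{p'}\right):E\ra E.$$

Let us say that $\delta$ is {\it monomial} if there are an integral affine scheme $X'$, \'etale over $X$, and an \'etale map $(t_1,\dots,t_d):X'\ra\bG_m^d$ such that, for almost all $p$,
$$\phi_p(t_i)=c_{pi}\,t_i^p,\qquad c_{pi}\in\cO_K\otimes\bZ_p,$$
where $K$ is the field of constants of $X'$. If one can take all $c_{pi}=1$ we say that $\delta$ is {\it generically trivial}: in the coordinates $t_i$ it is then the trivial connection $\delta_pt_i=0$. Our main results are the following; a fuller statement is Theorem \ref{full}.

\begin{theorem}\label{one}
An adelic connection that admits a correspondence structure with vanishing curvature is monomial. It is enough that $\varphi^*_{\ell p}=0$ for one prime $\ell$ and almost all $p$.
\end{theorem}

\begin{theorem}\label{two}
Assume $\delta$ admits a correspondence structure. Then $\delta$ is generically trivial if and only if, after removing finitely many primes from $\cV$, it admits one with vanishing curvature and bounded left degrees. The ``if'' part also holds for irreducible structures, with no bound on the degrees.
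\end{theorem}

For instance, the flat Chern connection on $GL_2$ found in \cite[Theorem 1.2]{curv2} is trivialized by $x_{11}/x_{22}$, $x_{12}/x_{22}$, $x_{21}/x_{22}$, $\det(x)$. By Theorem \ref{one}, every flat example has an explanation of this kind. The constants in Theorem \ref{one} cannot always be removed, and the theorem fails for sets $\cV$ of density $1/2$; cf.\ Examples \ref{ex1} and \ref{ex2}.

Buium also asks in \cite{curv2} how his curvature compares with that of \cite{curv1}. To recall the latter, let $X=GL_n$ over $A=\bZ[1/M,\zeta_N]$, where we may assume $N\mid M$, and set $T=x-1$. A connection is {\it global along $1$} if each $\phi_p$ preserves the ideal $(T)$ and induces an endomorphism of $A[[T]]$. The commutators of these endomorphisms define the curvature of \cite{curv1}.

\begin{theorem}\label{three}
Assume $\delta$ is global along $1$ and admits a correspondence structure. Then $\delta$ is generically trivial if and only if its curvature in the sense of \cite{curv1} vanishes after removing finitely many primes from $\cV$.
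\end{theorem}

The closest earlier work concerns commuting Frobenius lifts that are endomorphisms, that is, $\Lambda$-structures. Clauwens \cite{clauwens} classified these on the affine line, using Ritt's theorem \cite{ritt}. Borger \cite{borger} proved restrictions on the cohomology of $\Lambda$-schemes of finite type and predicted that they all come from toric varieties. The case of left degree $1$ of Theorem \ref{two} is a birational form of this prediction. For correspondences the iterates are multivalued, and a priori neither their degrees nor their branch loci are under control. Much of our work goes into obtaining this control.

As in \cite{ritt}, we linearize at a periodic point. We show that the coordinates linearizing an iterate of $\phi_\ell$ are, for almost all $p$, logarithms of canonical coordinates of $\phi_p$ in the sense of \cite{deligne,mochizuki}. Transcendence theory then shows that the inverse coordinates continue to finitely valued functions on $\bC^d$, and Bost's criteria \cite{bost} produce a torus.

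Section 2 translates flatness into a property of automorphisms of the algebraic closure of $E$. Section 3 constructs the periodic point. Section 4 contains the $p$-adic analysis and Section 5 the algebraization. Section 6 deduces the theorems above.

\section{Correspondences and Frobenius elements}

From now on $\delta$ is an adelic connection with a correspondence structure $(\Gamma_p)$. Let $\oE$ be an algebraic closure of $E$ and let $\cG_0=\operatorname{Gal}(\oE/E)\subset\Aut(\oE)$. Every embedding of $E$ into $\oE$ extends to an automorphism of $\oE$. For $\gamma\in\Aut(\oE)$ the compositum $E\cdot\gamma E$ is finite over $E$ and over $\gamma E$, so $\cG_0\gamma\cG_0$ is a finite union of cosets on either side.

The {\it branches} of $\Gamma_p$ are the embeddings $j\circ\varphi_p:E\ra\oE$, where $j:F_p\ra\oE$ is a homomorphism such that $j\circ\pi_p$ is the inclusion. Let $\Sigma_p\subset\Aut(\oE)$ be the set of all extensions of branches. Then $\cG_0\Sigma_p\cG_0=\Sigma_p$, and the cardinality of $\Sigma_p/\cG_0$ is at most the left degree of $\Gamma_p$.

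\begin{lemma}\label{supports}
If $\varphi^*_{pp'}=0$ then $\Sigma_p\Sigma_{p'}=\Sigma_{p'}\Sigma_p$.
\end{lemma}

{\it Proof}. The map $\Gamma_p^*$ is the sum of the branches of $\Gamma_p$. So $\Gamma_p^*\Gamma_{p'}^*$ is a combination, with positive integer coefficients, of the restrictions to $E$ of the elements of $\Sigma_p\Sigma_{p'}$. Distinct embeddings are linearly independent, and the lemma follows. \qed

\medskip

A {\it Gauss valuation} above $p$ is a valuation $v$ of $\oE$ extending the valuation of $E$ attached to a component of $X\otimes\bF_p$. We write $\gamma v=v\circ\gamma^{-1}$. Let $E_v\subset\oE$ be the inertia field of $v$ over $E$. It is strictly henselian, with uniformizer $p$, and is algebraically closed in its completion. The lift $\phi_p$ extends uniquely to a lift of Frobenius on this completion. Since $\phi_p(B)$ is algebraic over $E$, we get a lift of Frobenius $\phi_v:E_v\ra E_v$, whose restriction to $E$ is a branch of $\Gamma_p$.

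An automorphism of $\oE$ extending $\phi_v$ will be called a {\it Frobenius element} at $v$. Let $\Phi_p$ be the set of Frobenius elements at all $v$ above $p$. It is contained in $\Sigma_p$ and is normalized by $\cG_0$.

\begin{remark}\label{cartier}
In \'etale or formal coordinates $u_1,\dots,u_d$, the Jacobian matrix of a lift of Frobenius has the form $pJ$ with $J$ integral. Hence no non-zero $1$-form of $E_v$ is fixed by $\phi_v$. Moreover $\det J\not\equiv 0$ mod $p$. Indeed, modulo $p$ and exact forms, $\det J\,du_1\wedge\dots\wedge du_d$ equals $(u_1\cdots u_d)^{p-1}du_1\wedge\dots\wedge du_d$, which is not exact.
\end{remark}

\begin{lemma}\label{good}
1) Let $X_1$ be an integral scheme, smooth and of finite type over $\bZ$, whose function field is a subfield of $\oE$ of transcendence degree $d$. For almost all $p$, the schemes $X$ and $X_1$ define the same Gauss valuations $v$ and the same fields $E_v$.

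2) Let $\cG\subset\Aut(\oE)$ be generated by $\cG_0$ and finitely many other elements. For almost all $p$, every $\gamma\in\cG$ permutes the Gauss valuations above $p$, and $\gamma E_v=E_{\gamma v}$. In particular $\gamma E\subset E_v$ for all such $\gamma$ and $v$.
\end{lemma}

{\it Proof}. In assertion 1 we may pass to the compositum and assume that the function field of $X_1$ contains $E$. After shrinking both schemes, $X_1$ is finite \'etale over $X$. Shrinking removes components from only finitely many fibers, so assertion 1 follows. For assertion 2, apply assertion 1 to $\gamma E$ for each of the additional generators $\gamma$. \qed

\medskip

By assertion 1, if $\delta$ is monomial then there are algebraically independent $t_1,\dots,t_d\in\oE$ with
\begin{equation}\label{mono}
\phi(t_i)/t_i^p\in\oQ\quad\text{for almost all $p$ and all $\phi\in\Phi_p$.}
\end{equation}
Likewise $\delta$ is generically trivial if and only if there are such $t_i$ for which these quotients equal $1$.

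Recall that $\phi$ {\it commensurates} a group $\cG$ if $\cG\cap\phi\cG\phi^{-1}$ and $\cG\cap\phi^{-1}\cG\phi$ have finite index in $\cG$. Equivalently, the cosets $\phi\cG$ and $\phi^{-1}\cG$ have finite $\cG$-orbits. The elements with this property form a group.

\begin{definition}\label{comm}
The connection $\delta$ is {\it commensurating} if there are a prime $\ell$, an element $\sigma\in\Phi_\ell$, and a group $\cG$, generated by $\cG_0$, $\sigma$, and finitely many other elements, such that for almost all $p$ every element of $\Phi_p$ commensurates $\cG$.
\end{definition}

\begin{lemma}\label{row}
If $\varphi^*_{\ell p}=0$ for one $\ell$ and almost all $p$, then $\delta$ is commensurating.
\end{lemma}

{\it Proof}. Let $\cG$ be generated by $\Sigma_\ell$. By Lemma \ref{supports} the finite set $\Sigma_p\cG/\cG$ is stable under $\Sigma_\ell$, and the finite set $\Sigma_p^{-1}\cG/\cG$ is stable under $\Sigma_\ell^{-1}$. So both are stable under $\cG$. \qed

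\begin{theorem}\label{main}
A commensurating connection is monomial.
\end{theorem}

The proof occupies Sections 3, 4, 5, in which $\ell,\sigma,\cG$ are as in Definition \ref{comm}.

\section{Invariant covers and periodic points}

The next lemma uses a familiar argument for the finiteness of invariant hypersurfaces; cf.\ \cite{cantat,BMT}.

\begin{lemma}\label{branch}
There is a dense open set $U\subset X_\bQ$ with the following property. For every finite $\cG$-set $S$ on which $\cG_0$ acts continuously, the finite $E$-algebra corresponding to the $\cG_0$-set $S$ extends to a finite \'etale cover of $U$.
\end{lemma}

{\it Proof}. Let $Z_S$ be the sum of the prime divisors of $X_\bQ$ whose inertia groups act non-trivially on $S$. By purity of the branch locus it is enough to show that the $Z_S$ generate a group of finite rank.

Choose a smooth $\bQ$-variety $Y$ with function field $E\cdot\sigma E$ such that the inclusion and $\sigma$ induce \'etale morphisms $\pi,\varphi:Y\ra X_\bQ$. Let $Z$ be a prime divisor of $Y$ and let $I$ be an inertia group of $Z$. Then $I$ is an inertia group of the divisor $\pi(Z)$, and $\sigma^{-1}I\sigma$ is one of $\varphi(Z)$. As $\sigma\in\cG$, one of these groups acts trivially on $S$ if and only if the other does. Hence $\pi^*Z_S=\varphi^*Z_S$.

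The divisor class group of $X_\bQ$, and the group of units of $Y$ modulo constants, are finitely generated \cite[Ch.~2, \S7]{lang}. If the divisor of $f\in E^\times$ is a combination of the $Z_S$, then $\sigma(f)/f$ is a unit on $Y$. So if the rank were infinite, there would be a non-constant $f$ with $\sigma(f)/f$ constant. Then $\sigma$ would fix $df/f$, contrary to Remark \ref{cartier}. \qed

\medskip

A tuple of power series in $x=(x_1,\dots,x_d)$ will be called {\it algebraic} if its entries are algebraic over $\bQ(x)$. By Eisenstein's theorem its coefficients then lie in a number field and are integral at almost all places. It also converges near $0$ at every place.

\begin{lemma}\label{point}
There are a number field $K$, a point $P\in U(K)$, coordinates $x_i=u_i-u_i(P)$ at $P$ with $u_i\in B$, an integer $k_0\geq1$, and an algebraic $g\in K[[x]]^d$ with $g(0)=0$, such that:

1) at some place above $\ell$, all eigenvalues of $\alpha:=g'(0)$ have valuation $k_0$;

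2) the two maps on $E\otimes E$ given by $a\otimes b\mapsto a\cdot(b\circ g)\in\Frac K[[x]]$ and by $a\otimes b\mapsto a\cdot\sigma^{k_0}(b)\in\oE$ have the same kernel.
\end{lemma}

{\it Proof}. Say $\sigma$ is a Frobenius element at $v$. On the corresponding component of $X\otimes\bF_\ell$ choose a closed point that lies outside the closure of $X_\bQ\setminus U$ and at which $\det J$ does not vanish; cf.\ Remark \ref{cartier}. Let $\bF_{\ell^{k_0}}$ be its residue field, with ring of Witt vectors $W_0$. Then $\phi_\ell^{k_0}$ induces a $W_0$-linear endomorphism of the complete local ring, whose Jacobian matrix is $\ell^{k_0}$ times an invertible matrix. It contracts the residue polydisc in $X(W_0)$, so it has a fixed point $P$ there.

The $k_0$-fold composite of $Y_\ell$ is a scheme $Y$, with maps $\pi,\varphi$ to $X$, that algebraizes $\phi_\ell^{k_0}$. The point $P$ lifts to the locus $\pi=\varphi$ in $Y$. There the tangent space of this locus is zero, because $d\pi-d\varphi$ is invertible. So the lifted point is defined over a number field $K$, and we let $g$ be the expansion of $\varphi\circ\pi^{-1}$ at that point. Assertion 1 is clear. Assertion 2 holds because the factor of $B^{\widehat\ell}$ defined by $v$ embeds, compatibly with the lifts of Frobenius, both in our complete local ring and in the completion of $E_v$. \qed

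\medskip

Numbers $\lambda_1,\dots,\lambda_d$ that have the same non-zero valuation at some place are {\it non-resonant}: $\lambda_1^{a_1}\cdots\lambda_d^{a_d}\neq\lambda_i$ whenever $a_j\geq0$ and $\sum a_j\geq2$. Hence there is a unique
$$z\in K[[x]]^d,\qquad z=x+\cdots,\qquad z\circ g=\alpha z.$$
For the same reason, $z$ is the only series tangent to the identity that linearizes a given iterate of $g$.

\section{Multiplicative coordinates}

View $K$ inside $\oQ\subset\bC$. By $\fp$ we denote an embedding $\oQ\ra\bC_p$, and ``almost all $\fp$'' means that finitely many $p$ are excluded. Let $W=W(\overline\bF_p)\subset\bC_p$ and $R=W[[x]]$. For almost all $\fp$ the following hold:

i) $p$ is odd, and the conclusions of Lemma \ref{good}(2) and Definition \ref{comm} hold at $p$;

ii) $P\in X(W)$, its reduction lies outside the closure of $X_\bQ\setminus U$, and $R$ is the completed strict henselization of $X$ at this reduction;

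iii) $g$ defines an automorphism $g^*$ of $R$.

Then $\phi_p$ extends to a lift of Frobenius $\phi$ on $R$. Below, $\exp$ and $\log$ are applied entry by entry.

\begin{proposition}\label{coords}
For $\fp$ as above there is $C=C_\fp\in GL_d(W)$ such that the entries $q_i$ of $q=\exp(Cz)$ lie in $R$ and satisfy $\phi(q_i)=c_iq_i^p$, with $c_i\in1+pW$. In particular the Jacobian matrix $z'(x)$ has $\fp$-integral coefficients.
\end{proposition}

{\it Proof}. Let $Q=\Frac R$ and let $Q^a$ be the algebraic closure of $E$ in $Q$. Embed $Q^a$ in $\oE$ over $E$, and extend its $p$-adic valuation to a Gauss valuation $v$. The ring $R_{(p)}$ has uniformizer $p$, and its residue field is separable over that of $E$. So $Q^a\subset E_v$, and $\phi=\phi_v$ on $Q^a$. We also write $\phi$ for a Frobenius element at $v$.

The monomials $x^a$ with $0\leq a_i<p^k$ form a basis of $R$ over $\phi^k(R)$, and of $E_v$ over $\phi^k(E_v)$, as one sees modulo $p$. The field $\phi^k(Q^a)$ is algebraically closed in $\phi^k(Q)$, so $Q^a$ and $\phi^k(Q)$ are linearly disjoint over it. Hence the same monomials form a basis of $Q^a$ over $\phi^k(Q^a)$, and
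\begin{equation}\label{inter}
Q^a\cap\phi^k(E_v)=\phi^k(Q^a),\qquad R\cap\phi^k(Q)=\phi^k(R).
\end{equation}

\medskip

{\it Claim 1}. The Jacobian matrix of $\phi$ lies in $p\cdot GL_d(R)$.

\medskip

Let $L$ be the fixed field of $\cG_0\cap\phi^{-1}\cG\phi$. This group contains $\cG_0\cap\phi^{-1}\cG_0\phi$, so $\phi(L)\subset E\cdot\phi(E)\subset Q^a$. By Lemma \ref{branch}, applied to the $\cG$-orbit of the coset $\phi^{-1}\cG$, the field $L$ defines a finite \'etale cover of $U$.

Let $\gamma$ be an automorphism of $\oE$ fixing $\phi(E_v)$ and $\phi(L)$ pointwise. Since it fixes $\phi(L)$, it lies in $\cG$. Since $\phi(E_v)$ is henselian, $\gamma v=v$. So $\gamma E_v=E_v$ by Lemma \ref{good}. On the valuation ring of $E_v$ the automorphism $\gamma$ has finite order. It is the identity modulo $p$, because it fixes the $p$-th powers in the residue field. As $p$ is odd, $\gamma$ is the identity on $E_v$: if $\gamma=1+p^s\theta$ with $s\geq1$ maximal, then $\gamma^n-1\equiv np^s\theta$ mod $np^{s+1}$ for all $n\geq 1$.

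Thus $E_v=\phi(E_v)\phi(L)$. Comparing degrees gives $Q^a=\phi(Q^a)\phi(L)$, hence $Q=\phi(Q)\phi(L)$. By ii), $\Spec R[1/p]$ maps into $U$. Transporting the cover defined by $L$ through $\phi$, we see that the normalization of $\phi(R)[1/p]$ in $Q$ is \'etale. This normalization is $R[1/p]$. So, in the notation of Remark \ref{cartier}, $\det J$ is a unit in $R[1/p]$. It is not divisible by $p$, hence it is a unit in $R$.

\medskip

{\it Claim 2}. There are $q_i\in1+(x)R$ with $R=W[[q_1-1,\dots,q_d-1]]$ and $\phi(q_i)=c_iq_i^p$, where $c_i\in1+pW$.

\medskip

This is the standard construction of canonical coordinates \cite{deligne,mochizuki}, which we recall. By Claim 1, $p^{-1}\phi^*$ is a unit root operator on $\bigoplus R\,dx_i$. So it has a basis of fixed forms $\eta_i$. These are closed, because $d\eta_i=p^{-1}\phi^*d\eta_i$ and $\phi^*$ is divisible by $p^2$ on $2$-forms. Integrating from the unique $\phi$-equivariant point $R\ra W$ gives series $s_i=\exp\int\eta_i$ with $\phi(s_i)=s_i^p$. They lie in $R$ by Dwork's lemma. Take $q_i=s_i/s_i(P)$.

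\medskip

{\it Claim 3}. For each $k$, some iterate of $g$ commutes with all translations $q\mapsto\zeta q$, $\zeta\in\mu_{p^k}^d$.

\medskip

The automorphism $g^*$ preserves $Q^a$; extend it to $\tilde g\in\Aut(\oE)$. By Lemma \ref{point}, $\tilde g\in\cG_0\sigma^{k_0}\cG_0\subset\cG$. Since $\phi^k$ commensurates $\cG$, there is $m\geq1$ with $\tilde g^{\pm m}\in\phi^k\cG\phi^{-k}$. By Lemma \ref{good},
$$\tilde g^{\pm m}\phi^k(E)\subset Q^a\cap\phi^k(E_v).$$
By (\ref{inter}) and continuity, $g^m$ preserves the subring $\phi^k(R)=W[[q_1^{p^k}-1,\dots,q_d^{p^k}-1]]$. After adjoining $\mu_{p^k}$, the automorphisms of $R$ over this subring are exactly the translations by $\mu^d_{p^k}$. So $g^m$ normalizes this finite group, and a further iterate centralizes it.

\medskip

{\it Claim 4}. Some iterate of $g$ is linear in the coordinates $y=\log q$.

\medskip

We use the logarithm of an automorphism, as in \cite{lubin}. Let $g_1$ be an iterate of $g$ with $g_1'(0)\equiv1$ mod $p$. For $r\in p^\bQ$ with $|p|\leq r<1$, let $\|\ \|_r$ be the supremum norm on the polydisc $|q_i-1|\leq r$ over $\bC_p$. Put $\rho(r)=\max_{n\geq1}r^n/|n|$. We have $\|g_1^*q_i-q_i\|_r\leq r^2$, so the operator $g_1^*-1$ has norm at most $r$. Therefore $\partial=\log g_1^*$ converges to a derivation of the ring of analytic functions on the open unit polydisc, and its norm for $\|\ \|_r$ is at most $\rho(r)$.

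Since $\log (g_1^m)^*=m\partial$, Claim 3 shows that $\partial$ commutes with all torsion translations. So the functions $\partial y_i=\partial q_i/q_i$ are invariant under them, and $\|\partial y_i\|_r\leq\rho(r)$. Now $y$ identifies the quotient of the polydisc $|q_i-1|\leq r$ by its torsion subgroup with the polydisc $|y_i|\leq\rho(r)$, and $\rho(r)\ra\infty$ as $r\ra1$. Thus $\partial y_i$ is an entire function of $y$, of at most linear growth, which vanishes at $0$. By Cauchy's inequalities it is linear. For $m$ divisible by a high power of $p$ we have $(g_1^m)^*=\exp(m\partial)$ on the polydisc of radius $|p|$, and the claim follows.

\medskip

By Claim 4 and the uniqueness of $z$ we have $y=Cz$, where $C=y'(0)\in GL_d(W)$. \qed

\section{Algebraization of the coordinates}

For an invertible matrix $h$ put $[h]=z^{-1}\circ h\circ z$. Let $H$ be the group of those $h\in GL_d(\oQ)$ for which $[h]$ is algebraic. It contains $\alpha$. We first show that $H$ is large.

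\begin{lemma}\label{group}
1) The characteristic polynomial of every $h\in H$ has rational coefficients. After enlarging $K$, we have $H\subset GL_d(K)$.

2) For almost all $\fp$ that send $K$ into $\bQ_p$ there are an element $h_\fp$ of the center of $H$ and an integer $j\geq1$ with the following properties. The series $[h_\fp]$ is $\fp$-integral and congruent to $(x_1^{p^j},\dots,x_d^{p^j})$ mod $p$. All eigenvalues of $h_\fp$ have valuation $j$ at every place above $p$.
\end{lemma}

{\it Proof}. Let $h\in H$. For almost all $\fp$ the series $[h]$ has coefficients in $W$. In the coordinates $q$ it is then an endomorphism of $\widehat\bG_m^d$, so
$$C_\fp hC_\fp^{-1}\in M_d(\bZ_p).$$
By Chebotarev's theorem, an algebraic number sent into $\bQ_p$ by almost all $\fp$ is rational. This applies to the coefficients of the characteristic polynomial of $h$. It also applies to the coordinates of $h$ in a basis $h_1,\dots,h_s\in H$ of the $\oQ$-span of $H$. Assertion 1 follows.

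Now assume that $\fp$ sends $K$ into $\bQ_p$ and that $Ch_iC^{-1}\in M_d(\bZ_p)$ for all $i$. Then $f:=\phi(x)\in\bZ_p[[x]]^d$ is algebraic. We view $f$, $g$, $z$ as analytic self-maps of $p\bZ_p^d$; the last two are bijective. By Proposition \ref{coords},
$$z\circ f=\beta z+b,\qquad\beta=p\,\phi(C)^{-1}C,\qquad b\in p\bZ_p^d.$$
Both $h_i$ and $Ch_iC^{-1}$ are fixed by $\phi$, so $\beta$ commutes with $H$. As in the proof of Lemma \ref{point}, $f$ has a fixed point at which its Jacobian matrix has algebraic entries. That matrix is conjugate to $\beta$. So the additive group of $\bZ[\beta]$ has finite rank.

It remains to remove the translation $b$. For $u\in p\bZ_p^d$ let $\tau_u$ be the map given by $z\mapsto z+u$. It multiplies $q$ by $\exp(Cu)$, so it is an integral series congruent to the identity mod $p$. Among analytic self-maps with non-zero Jacobian determinant, if two of $f_1$, $f_2$, $f_1\circ f_2$ are algebraic then so is the third. Hence $\Lambda=\{u:\tau_u\text{ is algebraic}\}$ is a group. The identities
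$$g\tau_u=\tau_{\alpha u}g,\qquad f\tau_u=\tau_{\beta u}f,\qquad gf=\tau_{(\alpha-1)b}fg$$
show that $\Lambda$ is a $\bZ[\alpha,\beta]$-module containing $(\alpha-1)b$. The eigenvalues of $\alpha$ are algebraic and different from $1$, so $nb\in\Lambda$ for some integer $n\geq1$.

Put $b_i=(1+\beta+\dots+\beta^{i-1})b$, so that $z\circ f^i=\beta^iz+b_i$. The ring $\bZ[\beta]/n\bZ[\beta]$ is finite, so $u=b_i-b_{i+j}$ lies in $\Lambda$ for some $i,j\geq1$. Then
$$\tau_uf^{i+j}=f^i\circ[\beta^j],$$
so $[\beta^j]$ is algebraic. Take $h_\fp=\beta^j$. The congruence holds because $[\beta^j]=\tau_{-b_j}f^j$. The eigenvalues have valuation $j$ at $\fp$, hence at every place above $p$ by assertion 1. \qed

\medskip

Let $H_0$ be the center of $H$. A subgroup has {\it finite corank} if the quotient, tensored with $\bQ$, has finite dimension. The group $H_1$ of semisimple elements of $H_0$ has finite corank: it is the kernel of the homomorphism $H_0\ra M_d(K)$ taking $h$ to the logarithm of its unipotent part. Choose a basis of $\oQ^d$ in which $H_0$ is triangular and $H_1$ is diagonal, with diagonal entries $\lambda_i(h)$. Call $h$ {\it expanding} if $|\lambda_i(h)|>1$ in $\bC$ for all $i$.

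We will use the following generalization of the six exponentials theorem, which rests on work of Waldschmidt; cf.\ \cite{emsalem} and the Introduction of \cite{RW}. {\it Let $V\subset\bC^s$ be a complex subspace with $V\cap\bQ^s=0$. Then the vectors in $V$ whose entries are logarithms of algebraic numbers form a $\bQ$-vector space of finite dimension.}

\begin{lemma}\label{expand}
Every subgroup $H'\subset H_1$ of finite corank contains an expanding element.
\end{lemma}

{\it Proof}. Otherwise the real span of the vectors $(\log|\lambda_i(h)|)_i$, $h\in H'$, misses the open positive orthant. It is then orthogonal to a non-zero vector $(a_i)$ with all $a_i\geq0$. Write $a_i=\sum_kn_{ik}\theta_k$, with $n_{ik}\in\bZ$ and with $\theta_1,\dots,\theta_s$ linearly independent over $\bQ$. For $h\in H_0$ consider the positive algebraic numbers
$$\chi_k(h)=\prod_i\left(\lambda_i(h)\overline{\lambda_i(h)}\right)^{n_{ik}}.$$
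We have $\sum_k\theta_k\log\chi_k(h)=0$ on $H'$. By the theorem just quoted, each $\chi_k(H')$ has finite rank, and so does $\chi_k(H_0)$. Hence, for almost all $p$, the group $\chi_k(H_0)$ consists of units at $p$. Since $\sum a_i>0$, we can choose $k$ with $\sum_in_{ik}\neq0$. Then $\chi_k(h_\fp)$ has valuation $2j\sum_in_{ik}\neq0$ at $p$, for infinitely many $p$. This is a contradiction. \qed

\begin{lemma}\label{converge}
The series $z$ converges near $0$ at every place of $K$.
\end{lemma}

{\it Proof}. Choose $\fp_1,\fp_2,\dots$ successively so that the eigenvalues of $h_{\fp_i}$ are units at $\fp_k$ for $i<k$. Some product $h$ of powers of the $h_{\fp_i}$, with exponents not all zero, lies in $H_1$. Its eigenvalues have a common non-zero valuation at the last $\fp_i$ involved, so they are non-resonant. An analytic germ whose linear part is diagonalizable, with non-resonant algebraic eigenvalues, has a convergent linearization, over $\bC$ and over $p$-adic fields. This combines the theorems of Siegel and Herman--Yoccoz \cite{HY} with the estimates of Baker and Yu \cite{yu}; cf.\ \cite[\S2.1]{amerik}. Apply this to $[h]$. \qed

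\begin{lemma}\label{algebroid}
The entries of the complex analytic germ $\Psi=z^{-1}$ are algebraic over the field of meromorphic functions on $\bC^d$.
\end{lemma}

{\it Proof}. We work in the field of meromorphic germs at $0\in\bC^d$, on which $H_1$ acts by substitution. Let $F=\bC(\Psi_1,\dots,\Psi_d)$. Since $\Psi\circ h=[h]\circ\Psi$, the field $F\cdot h^*F$ is finite over $F$ and over $h^*F$.

Let $D$ be a polydisc centered at $0$ in the coordinates that diagonalize $H_1$. Let $\cM_D$ be the field of meromorphic functions on $D$, and set
$$N(D)=[F\cM_D:\cM_D].$$
This number increases with $D$. It is finite: if $h_0\in H_1$ is expanding, then $(h_0^{-k})^*F\subset\cM_D$ for large $k$. For $h\in H_1$ we have $N(hD)=[h^*F\cdot\cM_D:\cM_D]$, so
$$\frac{N(hD)}{N(D)}=\frac{[F\cdot h^*F\cdot\cM_D:F\cM_D]}{[F\cdot h^*F\cdot\cM_D:h^*F\cdot\cM_D]}.$$
The two degrees on the right increase with $D$ and are bounded. So the ratio has a constant value $\Delta(h)$ for all $D$ containing some polydisc that depends on $h$. The map $\Delta:H_1\ra\bQ_{>0}$ is a homomorphism.

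If $h$ is expanding and $D$ is large, then $\Delta(h)^kN(D)=N(h^kD)$ is an integer for all $k\geq0$. So $\Delta(h)\in\bZ$. For arbitrary $h\in H_1$, both $h_0^kh$ and $h_0^kh^{-1}$ are expanding when $k$ is large. So $\Delta(h)$ involves only the primes dividing $\Delta(h_0)$, and the kernel of $\Delta$ has finite corank.

By Lemma \ref{expand} there is an expanding $h$ with $\Delta(h)=1$. For large $D$ the polydiscs $h^kD$ exhaust $\bC^d$ and $N(h^kD)=N(D)$. Thus $N$ is bounded. The minimal polynomial of $\Psi_i$ over $\cM_D$ is therefore independent of $D$ for large $D$, and its coefficients are meromorphic on $\bC^d$. \qed

\medskip

We need two theorems of Bost, which extend work of the Chudnovskys and Andr\'e; cf.\ also \cite{CL}. A connected complex manifold is {\it Liouville} if every plurisubharmonic function on it that is bounded above is constant.

\medskip

(B1) (Special case of \cite[Theorem 3.4]{bost}.) {\it Let $w\in K[[x]]$ have integral coefficients at almost all places and converge near $0$ at every place. Assume that a holomorphic map from a Liouville manifold to $\bC^{d+1}$ sends the germ at some point isomorphically onto the germ of the graph of $w$. Then $w$ is algebraic.}

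(B2) (\cite[Theorem 2.3]{bost}.) {\it Let $G$ be an algebraic group over a number field and let $\mathfrak h$ be a Lie subalgebra of $\operatorname{Lie}G$. If the reduction of $\mathfrak h$ is closed under $p$-th powers at almost all places, then $\mathfrak h$ is the Lie algebra of an algebraic subgroup.}

\medskip

{\it Proof of Theorem \ref{main}}. We proceed through three more claims, enlarging $K$ when needed.

\medskip

{\it Claim 5}. Every entry $w$ of $z'(x)$ is algebraic.

\medskip

The germ $w\circ\Psi$ is an entry of $(\Psi')^{-1}$. By Lemma \ref{algebroid}, all entries of $\psi=(\Psi,w\circ\Psi)$ are algebraic over the meromorphic functions on $\bC^d$. Let $\mathcal X\ra\bC^d$ be the maximal analytic continuation of $\psi$, that is, its connected component in the space of germs of holomorphic maps. Outside an analytic hypersurface $Z\subset\bC^d$ this is a finite covering.

Let $u$ be plurisubharmonic and bounded above on $\mathcal X$. Its maximum along the fibers is plurisubharmonic and bounded above on $\bC^d\setminus Z$. It extends across $Z$, so it is constant. Since the preimage of $Z$ has measure zero, $u$ attains its supremum, and hence is constant. Thus $\mathcal X$ is Liouville. By Proposition \ref{coords} and Lemma \ref{converge}, (B1) applies.

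\medskip

By Claim 5 there is a connected affine \'etale neighborhood $(X'_K,P')$ of $(X_K,P)$, with $P'$ rational over $K$, on which the closed forms $\omega_i=dz_i$ are regular. It is geometrically irreducible. Spread it out to a scheme $X'$ \'etale over $X$.

\medskip

{\it Claim 6}. There are a semi-abelian variety $G$ of dimension $d$ and a map $(X'_K,P')\ra(G,0)$, \'etale at $P'$, that identifies $z$ with the logarithm of $G$.

\medskip

For almost all $\fp$, the reductions of the $\omega_i$ span a space over $\overline\bF_p$ whose basis $C\omega$ has expansions $dq_i/q_i$. These forms are fixed by the Cartier operator, so they are logarithmic differentials of rational functions. Fix a smooth compactification of $X'_K$ with normal crossings boundary. The $\omega_i$ have logarithmic poles along the boundary modulo almost all $\fp$, hence also in characteristic zero.

Let $(X'_K,P')\ra(G_1,0)$ be the quasi-Albanese map \cite{iitaka}. Here $G_1$ is semi-abelian, and pull-back is an isomorphism from invariant $1$-forms to $1$-forms with logarithmic poles. Let $\eta_i$ correspond to $\omega_i$. For almost all $\fp$, pull-back remains injective after reduction, and it commutes with the Cartier operator. So the span of the reductions of the $\eta_i$ is stable under that operator. Dually, the reduction of $\mathfrak h=\bigcap\ker\eta_i\subset\operatorname{Lie}G_1$ is closed under $p$-th powers. By (B2), $\mathfrak h$ comes from an algebraic subgroup, and we let $G$ be the quotient.

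\medskip

{\it Claim 7}. $G$ is a torus.

\medskip

Let $G_2$ be the maximal abelian quotient of $G$, of dimension $e$. Take $h=h_\fp$ and $j$ as in Lemma \ref{group}, with $K\subset\bQ_p$ and with $p$ so large that the objects above have good reduction. The graph of $[h]$ is a formal subgroup of $G\times G$. Its Zariski closure is an algebraic subgroup of dimension $d$, and the first projection is an isogeny. So $nh$ is the differential of an endomorphism of $G$ for some $n\geq1$.

Let $\epsilon$ be the induced isogeny of $G_2$. Its reduction is $n$ times the $j$-th power of Frobenius, because this is so on the formal group. Hence $\deg\epsilon=n^{2e}p^{je}$. Computing over $\bC$ gives $\deg\epsilon=n^{2e}\prod\lambda\overline\lambda$, where $\lambda$ runs over $e$ of the eigenvalues of $h$. By Lemma \ref{group} this last product has valuation $2je$ at $p$. So $e=0$.

\medskip

We may now assume $G=\bG_m^d$. Its coordinates give units $t_i$ on $X'_K$ with $\log t=C_0z$, where $C_0\in GL_d(K)$. For almost all $\fp$, both $t-1$ and $q-1$ are systems of coordinates of $R$, and their logarithms are linearly related. So they differ by an automorphism of $\widehat\bG_m^d$, which means that $C_0C_\fp^{-1}\in GL_d(\bZ_p)$. By Proposition \ref{coords}, $\phi(t_i)/t_i^p$ is constant in $R$.

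For almost all $p$, every component of $X'\otimes\bF_p$ contains a reduction of $P'$. So $\phi_p(t_i)/t_i^p$ equals its value at $P'$, which lies in $\cO_K\otimes\bZ_p$. Shrinking $X'$ makes $t:X'\ra\bG_m^d$ \'etale. \qed

\section{Classification of flat connections}

The following statement contains Theorems \ref{one}, \ref{two}, \ref{three}.

\begin{theorem}\label{full}
Let $\delta$ be an adelic connection with a correspondence structure $(\Gamma_p)$.

1) If $\varphi^*_{\ell p}=0$ for one $\ell$ and almost all $p$, then $\delta$ is monomial.

2) If the curvature vanishes and the left degrees are bounded, then $\delta$ is generically trivial.

3) If the curvature vanishes and each $\Gamma_p$ is irreducible, then $\delta$ is generically trivial.

4) Assume $\delta$ is generically trivial. Then there is a subfield $E_0\subset E$ of finite index, with commuting endomorphisms $\psi_p$, such that after removing finitely many primes $\delta$ admits a correspondence structure of left degree $[E:E_0]$ whose operators are $\psi_p\circ\operatorname{tr}_{E/E_0}$. Its curvature vanishes.

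5) Assume $X=GL_n$ over $A$ and $\delta$ is global along $1$. Then $\delta$ is generically trivial if and only if, after removing finitely many primes, the $\phi_p$ commute on $A[[T]]$.
\end{theorem}

{\it Proof}. Assertion 1 follows from Lemma \ref{row} and Theorem \ref{main}.

Before going on we normalize the coordinates of a monomial connection. Here $\oQ$ is viewed inside $\oE$, and $\hgt$ is the logarithmic Weil height. Discard the primes at which (\ref{mono}) fails, and take any $\ell\in\cV$ and any $\sigma\in\Phi_\ell$. On $V_0=\oQ^\times\otimes\bQ$ every orbit of $\sigma$ is finite, so $\sigma-\ell$ is invertible there. Multiplying each $t_i$ by a constant and raising it to a power, we may assume
\begin{equation}\label{normal}
\sigma(t_i)=t_i^\ell.
\end{equation}
Let $t$ be one of the $t_i$. For a Frobenius element $\phi$ at $v$ above $p$, put $c(\phi)=\phi(t)/t^p\in\oQ$. For almost all $p$, the element $t$ is a unit of $E_v$, so $c(\phi)\equiv1$ mod $p$ in $E_v$. To prove generic triviality it is therefore enough to show either that the $c(\phi)$ are roots of unity, or that they lie in a finite set independent of $p$.

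\medskip

Let us prove assertion 2. Let $n_0$ bound the left degrees, so that $\Sigma_p$ is a union of at most $n_0$ cosets $\nu\cG_0$. For $1\leq n\leq n_0+1$, Lemma \ref{supports} shows that $\sigma^n\phi$ lies in one of the sets $\nu\Sigma_\ell^n$. Two exponents $n'<n$ have the same $\nu$. With $m=n-n'$ we get
$$\gamma:=\phi^{-1}\sigma^m\phi\in\Sigma_\ell^{-n'}\Sigma_\ell^n.$$
So $\gamma(t)/t^{\ell^m}$ lies in a finite set independent of $p$. Writing $c=c(\phi)$, we have by (\ref{normal})
$$\phi\left(\gamma(t)/t^{\ell^m}\right)=\sigma^m(c)/c^{\ell^m}.$$
Hence the right hand side has bounded height. That height is at least $(\ell^m-1)\hgt(c)$, so $\hgt(c)$ is bounded. The degree of $c$ over $\bQ$ is also bounded, because $c$ lies in $E(t)\cdot\phi(E(t))$, which has degree at most $n_0[E(t):E]^2$ over $E$. By Northcott's theorem $c$ lies in a finite set.

\medskip

Let us prove assertion 3. Let $\Theta$ be the finite set of $\cG_0$-conjugates of the $t_i$, and let $V\subset\oE^\times\otimes\bQ$ be spanned by $V_0$ and $\Theta$. Since $\cG_0$ normalizes $\Phi_p$, each $\phi\in\Phi_p$ preserves $V$ and acts on $V/V_0$ as multiplication by $p$. Consider the affine space of linear sections of $V\otimes\bR\ra(V/V_0)\otimes\bR$. The height extends to a Galois invariant norm on $V_0\otimes\bR$, so this affine space has the metric
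$$\operatorname{dist}(s,s')=\sum_{u\in\Theta}\hgt(s(u)-s'(u)).$$
Acting by conjugation, $\cG_0$ preserves distances and $\phi\in\Phi_p$ divides them by $p$. The element $\sigma$ has a unique fixed point $o$, namely the section with image $\ker(\sigma-\ell)$. This image contains the $t_i$.

For given $\phi$, there is a finite dimensional affine subspace through $o$ which is stable under $\cG_0,\sigma,\phi$ and on which $\cG_0$ acts through a finite group. By irreducibility, $\Sigma_\ell=\cG_0\sigma\cG_0$ and $\Sigma_p=\cG_0\phi\cG_0$. So $\Sigma_\ell$ acts on this subspace by finitely many contractions. By \cite{hutch} there is a unique non-empty compact subset $Z$ with $\Sigma_\ell Z=Z$. It is the closure of $\bigcup_n\Sigma_\ell^no$, so it does not depend on $\phi$.

By Lemma \ref{supports} and uniqueness, $Z=\Sigma_pZ=\cG_0\phi Z$. Thus $Z$ is a union of $m$ sets of diameter $\operatorname{diam}(Z)/p$, where $m$ is the order of the group induced by $\cG_0$ on $Z$. Letting $p\ra\infty$ shows that $Z$ is finite. The contraction $\sigma$ then permutes $Z$, so $Z=\{o\}$. Hence $\phi$ fixes $o$, and $c(\phi)$ is a root of unity.

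\medskip

Let us prove assertion 4. Now $\phi(u)=u^p$ for all $u\in\Theta$ and all $\phi\in\Phi_p$. So the elements of $\Phi_p$ all restrict to the same endomorphism $\psi_p$ of $\bQ(\Theta)$. The $\psi_p$ commute with each other and with $\cG_0$. They therefore preserve the fixed field $E_0=\bQ(\Theta)\cap E$, which has finite index in $E$. Let $F=E\otimes_{E_0}E$, where $E_0$ acts on the first factor through $\psi_p$, and let $\pi(a)=a\otimes1$, $\varphi(a)=1\otimes a$. This correspondence has left degree $[E:E_0]$ and operator $\psi_p\circ\operatorname{tr}_{E/E_0}$. These operators commute.

We must check that it has a model of the required kind. Let $Y$ be the union of the components of $Y_p$ that meet the fiber at $p$. On $Y$ we have $\varphi_p=\pi_p\circ\psi_p$ on $E_0$. So $F$ maps to the ring of rational functions on $Y$; write $F=F'\times F''$, where $F'$ is the image. Let $\widetilde X$ be the normalization of $X$ in $F'$.

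The map $Y\ra\widetilde X$ is \'etale and its image $Y'$ is \'etale over $X$. Indeed, at a point of $Y'$ the strict henselization of $\widetilde X$ is a domain which is finite over that of $X$ and retracts onto it, so the two coincide. By faithful flatness $\varphi_p$ factors through $Y'$. The fiber $Y'\otimes\bF_p$ is a section over $X\otimes\bF_p$, so it is closed in the affine scheme $\widetilde X$. It therefore has an affine open neighborhood in $Y'$. The disjoint union of this neighborhood with an affine \'etale model of $F''$ on which $p$ is invertible is the desired model.

\medskip

Finally let us prove assertion 5. Let $B^a\subset A[[T]]$ be the ring of elements algebraic over $E$, embedded in $\oE$. Call a Gauss valuation {\it standard} if on $B^a$ it is the $\mathfrak P$-adic valuation of $A[[T]]$ for a prime $\mathfrak P$ of $A$. As in Section 4, for standard $v$ above $p$ we have $B^a\subset E_v$ and $\phi_v=\phi_p$ on $B^a$.

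Let $\ell\in\cV$ and let $\sigma\in\Phi_\ell$ extend the endomorphism $\phi_\ell$ of $B^a$. Let $p\neq\ell$ be a prime at which $\sigma$ satisfies the conclusion of Lemma \ref{good}(2). For $v$ above $p$ consider the equality
\begin{equation}\label{horiz}
\sigma\phi_v\sigma^{-1}=\phi_{\sigma v}
\end{equation}
of lifts of Frobenius on $E_{\sigma v}$. It can be tested on $\sigma E$, and its validity depends only on the restriction of $\sigma v$ to $E\cdot\sigma E$.

If $\sigma v$ is standard, attached to $\mathfrak P$, then $v$ is standard, attached to $\mathfrak P'=\phi_\ell^{-1}(\mathfrak P)$. Indeed, the center of $v$ on $B^a$ contains the prime $B^a\cap\mathfrak P'A[[T]]$. Both primes lie over $\mathfrak P'B$, and the residue ring of the smaller one is algebraic over $B/\mathfrak P'B$, so they are equal. Consequently, when $\sigma v$ is standard, (\ref{horiz}) says exactly that $\phi_\ell$ and $\phi_p$ commute on $A[[T]]$.

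Assume $\delta$ is generically trivial. Remove finitely many primes so that $\phi(t_i)=t_i^p$ always holds, and so that Lemma \ref{good}(1) holds for $X_1=\Spec\bZ[t_1^{\pm1},\dots,t_d^{\pm1}]$ at all $p\in\cV$. The map $t\mapsto t^\ell$ is finite \'etale away from $\ell$, so the discussion above applies to every $p\neq\ell$ in $\cV$. The two sides of (\ref{horiz}) agree on the $t_i^\ell$, hence they are equal. So the $\phi_p$ commute.

Conversely, assume the $\phi_p$ commute. The field $E\cdot\sigma E$ lies in $\Frac A[[T]]$, so it is regular over $\bQ(\zeta_N)$. For almost all $p$ it thus carries only one Gauss valuation above each $\mathfrak P$, and (\ref{horiz}) holds for all $v$ above $p$. So the group $\cG$ generated by $\cG_0$ and $\sigma$ normalizes $\Phi_p$. For $\phi\in\Phi_p$, the $\cG$-orbits of $\phi^{\pm1}\cG$ then lie in the finite sets $\Sigma_p^{\pm1}\cG/\cG$. By Theorem \ref{main}, $\delta$ is monomial.

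Now take $\ell$ large and arrange (\ref{normal}). Then $c(\sigma\phi\sigma^{-1})^\ell=\sigma(c(\phi))$. For almost all $p$, conjugation by $\sigma$ permutes $\Phi_p$, and $c$ takes finitely many values on $\Phi_p$. The largest height of these values is therefore $\ell$ times itself. So they are roots of unity, and the proof is complete. \qed

\medskip

We close with the two examples announced in the Introduction.

\begin{example}\label{ex1}
Let $X=\Spec\bZ[1/2][x,x^{-1}]$ and let $\Gamma_p$ be the direct sum of the graphs of $x\mapsto2^jx^p$, $0\leq j<p$. Then $\Gamma_p^*\Gamma_{p'}^*a=\sum_{0\leq j<pp'}a(2^jx^{pp'})$, so the curvature vanishes. This is a correspondence structure for any connection with $\phi_p(x)\in\{x^p,2^{p-1}x^p\}$: invert $p$ on the unused components.

If both choices occur infinitely often, the connection is not generically trivial. Indeed, for a trivializing coordinate $t$, the ratio of $dt/t$ and $dx/x$ is fixed by $\phi_v$. By Remark \ref{cartier} it is constant, and taking residues shows that it is rational. So a power of $t$ equals $sx^m$ with $s\in\oQ^\times$ and $m\neq0$. The first choice forces $s$ to be a root of unity, and the second is then impossible.
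\end{example}

\begin{example}\label{ex2}
Let $X$ be the affine curve $y^2=x^3-x$ over $\bZ[1/2]$, and allow $\cV$ to be the set of primes $p\equiv1$ mod $4$. Frobenius lifts to complex multiplication by a Gaussian integer $\varpi_p$. We get irreducible correspondences of left degree $2$, whose operators $[\varpi_p]^*+[\overline\varpi_p]^*$ commute.

Suppose $\phi_v(t)/t^p$ were constant for a non-constant $t\in E_v$. Write the invariant differential as $a\,dt/t$. Then $\phi_v(a)=(\varpi_p/p)a$, so $\phi_v$ fixes $da/a$, and $a$ is constant by Remark \ref{cartier}. This is impossible, because $dt/t$ has poles.
\end{example}

\end{document}
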